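# The Real Bökstedt spectral sequence without flatness or freeness

Claude

*Autonomous unpublished manuscript*

**Abstract.** C. Lewis constructed a spectral sequence from Real Hochschild homology to the dihedral-equivariant homology of Real topological Hochschild homology, under two flatness and two freeness hypotheses. We remove all four. The $E^2$-term in general is the derived functor of her $E^2$-term, and it reduces to hers when the homology of the ring is flat. For mod 2 homology of connected rings, we prove that her identification of the $E^2$-term holds if and only if this flatness holds. We also give a ring for which no spectral sequence with the underived $E^2$-term can converge to the right answer.

## 1. Introduction

Let $G=D_{2m}\subset O(2)$ be dihedral of order $2m$. Put $\zeta=e^{\pi i/m}$, $H_0=D_2$ and $H_1=\zeta D_2\zeta^{-1}$. Let $A$ be a ring spectrum with anti-involution, $A^e$ its underlying ring spectrum, and $c_\zeta A$ the corresponding $H_1$-spectrum. Let $E$ be a commutative $G$-ring spectrum, so that $E$ has norms. Constructions on spectra are always derived. The symbol $\star$ denotes the $\underline{RO}$-grading, by virtual representations of all subgroups.

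Using the restrictions of $E$ to $e$, $H_0$ and $H_1$, put
$$B=E_*(A^e),\qquad M_0=\underline E_\star(A),\qquad M_1=\underline E_\star(c_\zeta A).$$
Then $B$ is an algebra and $M_i$ is an $N_e^{H_i}B$-module. Write $\mathbf M(A)$ for this algebraic structure. Its Real Hochschild homology $\mathrm{HR}_*$ [AGH, Le] is the homology of the bar complex with terms
$$N_{H_0}^GM_0\ \Box\ (N_e^GB)^{\Box s}\ \Box\ N_{H_1}^GM_1. \tag{1.1}$$
Box products and norms are relative to $\underline E_\star$.

Lewis writes $c_\zeta M_0$ for $M_1$. This identifies the restrictions of $E$ to $H_0$ and $H_1$, which is possible when $m$ is odd or $E=H\underline{\mathbb F}_2$. For even $m$ the two subgroups are not conjugate in $G$, so we keep both modules.

### Previous results

The bar construction for $\mathrm{THR}(A)$ has a skeletal spectral sequence ${}^{\mathrm{sk}}E^r$ converging to $\underline E_\star\mathrm{THR}(A)$. There is a Künneth map $k\colon \mathrm{HR}_*\to{}^{\mathrm{sk}}E^2_*$. The best general result I know is the following.

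**Theorem (Lewis [Le, Theorem 1.1]).** *Suppose that $\underline E_\star(N_{D_2}^GA)$ and $\underline E_\star(N_e^GA^e)$ are flat over $\underline E_\star$, and that $A$ and $A^e$ have free $E$-homology. Then $k$ is an isomorphism.*

Freeness enters through Hill's computation of the homology of a norm [Hi]. The cyclic analogue [AGHKK], studied further in [VN], also assumes flatness.

For $m=1$ one can apply the Lewis–Mandell spectral sequence [LM] to $\mathrm{THR}(A)\simeq A\wedge_{N_e^{D_2}A^e}A$ [DMPR]. This needs no hypotheses, but it takes the homology of the norm as an additional input. Recent computations for $m=1$ appear in [AKQ, CGKMQ].

### New results

We define *derived Real Hochschild homology* $\mathbb L\mathrm{HR}_*$, a Real analogue of Shukla homology. It is purely algebraic: one applies (1.1) to a flat simplicial resolution of $\mathbf M(A)$ and takes total homology (Proposition 4.3). There is a natural map $c\colon\mathbb L\mathrm{HR}_*\to \mathrm{HR}_*$.

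**Theorem A.** *For every $m$, $A$ and $E$ there is a strongly convergent spectral sequence of $\underline E_\star$-modules, natural in $A$,*
$$E^2_{s,\star}=\mathbb L\mathrm{HR}_s(\mathbf M(A))_\star\ \Longrightarrow\ \underline E_{s+\star}\big(\iota_G^*\mathrm{THR}(A)\big),$$
*with $d^r\colon E^r_{s,\star}\to E^r_{s-r,\star+r-1}$. It is multiplicative if $A$ is commutative.*

**Theorem B.** *If $M_0$ and $M_1$ are flat, then $c$ and $k$ are isomorphisms, and the spectral sequence of Theorem A agrees with the skeletal one from $E^2$ on. For odd $m$ it suffices that $M_0$ be flat.*

Free modules are flat, so Theorems A and B contain Lewis's theorem.

The next two results show that flatness is the exact limit of her formula in the main case of interest. Let $a$ and $u$ be the usual classes of degrees $-\sigma$ and $1-\sigma$ in $\pi_\star^{D_2}H\underline{\mathbb F}_2$.

**Theorem C.** *Let $E=H\underline{\mathbb F}_2$ and let $m\geq1$. Consider the following conditions.*

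1. *$M_0$ is flat.*
2. *$\ker a=\ker a^2$ on $\pi_\star^{D_2}(E\wedge A)[u^{-1}]$.*
3. *$c$ is an isomorphism.*
4. *$k$ is an isomorphism.*

*Conditions (1) and (2) are equivalent, and they imply (3) and (4). If $A$ is connected, meaning that $B_0=\mathbb F_2$ and $B_j=0$ for $j<0$, then all four are equivalent.*

**Theorem D.** *Let $E=H\underline{\mathbb F}_2$ and let $A$ be the trivial square-zero extension $\mathbb S\vee\Sigma^4S(5\sigma)_+$. For every $m$, the value of $\mathrm{HR}_*(\mathbf M(A))$ at $D_2$ vanishes in total degree $7+4\sigma$. However,*
$$E^{D_2}_{7+4\sigma}\mathrm{THR}(A)\cong\mathbb F_2.$$
*So no spectral sequence with $E^2=\mathrm{HR}_*$ converges to $\underline E_\star\mathrm{THR}(A)$.*

Theorem 3.2 extends Theorem A to arbitrary finite groups and to coefficients. Corollary 4.2 extends Hill's formula for the homology of a norm from free to flat homology.

The proof of Theorem A deforms a category of modules into an algebraic derived category. This technique is due to Hopkins–Lurie [HL], Pstrągowski [Ps] and Balderrama [Ba]. We carry the norms, and the module structures over them, through the deformation. Theorem C rests on a computation of Tor for $H\underline{\mathbb F}_2$-homology, which uses C. May's splitting theorem [Ma].

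## 2. Derived Real Hochschild homology

Until Section 5, $G$ may be any finite group, except where THR is mentioned.

### 2.1. Modules and cells

For $H\le G$, let $\mathcal M_H$ be the $\infty$-category of $E$-modules in genuine $H$-spectra. Write $\otimes$ for $\wedge_E$ and $\mathbb 1$ for the unit.

The Hill–Hopkins–Ravenel norms are symmetric monoidal, preserve sifted colimits, are transitive, and satisfy the double coset formula [HHR; BH, §9; CHLL, Proposition 5.5.7]. Base change along the structure maps $N_K^HE\to E$ gives relative norms $N_K^H\colon\mathcal M_K\to\mathcal M_H$ with the same properties. The functor $E\wedge-$ takes norms to relative norms, compatibly with transitivity.

A *cell* is a module $E\wedge H_+\wedge_KS^\alpha$ with $K\le H$ and $\alpha$ a virtual representation of $K$. Its *dimension* is $\dim\alpha$. We usually omit $E$ from the notation for a cell. Let $\mathcal P_H\subset\mathcal M_H$ be the full subcategory of finite sums of cells. Its objects are compact and generate $\mathcal M_H$. These subcategories are closed under $\Sigma^{\pm1}$, tensor products, duals, restriction, induction and norms [Hi, §3].

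### 2.2. Graded modules

For a small additive $\infty$-category $\mathcal P$, let $P_\Sigma(\mathcal P)$ be the $\infty$-category of additive functors from $\mathcal P^{op}$ to connective spectra. Colimits in it are computed pointwise. We identify objects of $\mathcal P$ with the functors they represent.

**Extension principle** ([HTT, 5.5.8.15], [HA, 4.8.1.10]). The category $P_\Sigma(\mathcal P)$ is freely generated by $\mathcal P$ under sifted colimits. Thus a functor on $\mathcal P$, additive or not, extends uniquely to a functor preserving sifted colimits, provided its target has them. The same holds for natural transformations, symmetric monoidal structures and symmetric monoidal functors.

Put
$$\mathcal S_H=P_\Sigma(\mathcal P_H),\qquad \mathcal D_H=P_\Sigma(h\mathcal P_H),\qquad \mathcal A_H=\mathrm{Fun}^{\mathrm{add}}(h\mathcal P_H^{op},\mathrm{Ab}).$$
The abelian category $\mathcal A_H$ is the category of $\underline{RO}$-graded Mackey functor modules over $\underline E_\star$. A module $X\in\mathcal M_H$ has homotopy $\pi_\star X=[-,X]\in\mathcal A_H$. The cells are projective generators of $\mathcal A_H$, and $\mathcal D_H$ is its connective derived category. The inclusion $\iota\colon\mathcal A_H\to\mathcal D_H$ of the discrete objects is right adjoint to $\pi_0$.

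The extension principle gives tensor products and norms on $\mathcal S$ and $\mathcal D$. On $\mathcal D$ we write them $\Box^{\mathbb L}$ and $\mathbb LN$. Its version for ordinary categories [ARV] gives $\Box=\pi_0\Box^{\mathbb L}$ and $N=\pi_0\mathbb LN$ on $\mathcal A$. On free modules, that is, sums of cells, these are the operations used in [Hi, Le].

Restriction, conjugation and the double coset formula extend in the same way. For $Z$ in $\mathcal A$ or $\mathcal D$, and $P,P'$ in $\mathcal P$, we have
$$(Z\Box P')(P)=Z(P\otimes P'^\vee),\qquad (\operatorname{res}Z)(P)=Z(\operatorname{ind}P). \tag{2.1}$$
Indeed, both sides preserve sifted colimits in $Z$ and agree on representables. In particular, $-\Box P'$ and restriction are exact.

### 2.3. Triples

Fix subgroups $H_0,H_1\le G$ and $K\le H_0\cap H_1$. For THR we take $K=e$.

A *norm square* $\mathcal C$ is a commutative square
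$$\mathcal C_K\xrightarrow{\,n_i\,}\mathcal C_{H_i}\xrightarrow{\,N_i\,}\mathcal C_G\quad(i=0,1),\qquad N:=N_0n_0\simeq N_1n_1,$$
of presentably symmetric monoidal $\infty$-categories and symmetric monoidal functors preserving sifted colimits. A *morphism* is a map of such squares whose components are symmetric monoidal and preserve all colimits.

The inclusions $\mathcal P\to\mathcal M$, the projections $\mathcal P\to h\mathcal P$ and the Yoneda functors $h\mathcal P\to\mathcal A$ commute with norms. By the extension principle they induce morphisms of norm squares
$$\mathcal M\xleftarrow{\ L\ }\mathcal S\xrightarrow{\ q\ }\mathcal D\xrightarrow{\ \pi_0\ }\mathcal A .$$

A *triple* $\mathbf X=(R,X_0,X_1)$ in $\mathcal C$ consists of an associative algebra $R$ in $\mathcal C_K$, a right $n_0R$-module $X_0$ and a left $n_1R$-module $X_1$. A *commutative triple* has $R$ commutative and each $X_i$ a commutative $n_iR$-algebra. Put
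$$\mathrm{Bar}_s(\mathbf X)=N_0X_0\otimes(NR)^{\otimes s}\otimes N_1X_1,\qquad T(\mathbf X)=|\mathrm{Bar}_\bullet(\mathbf X)|.$$
Morphisms of norm squares act on triples and commute with $\mathrm{Bar}_\bullet$ and $T$. For a commutative triple, $T(\mathbf X)$ is a pushout of commutative algebras.

**Lemma 2.1.** *Let $L\colon\mathcal C\to\mathcal C'$ be a morphism of norm squares whose components have fully faithful right adjoints $\nu$. Then $\nu$ lifts to a functor on triples. There are natural maps of triples $L\nu\mathbf X\xrightarrow{\simeq}\mathbf X$ and $\mathbf Y\to\nu L\mathbf Y$, given on the three underlying objects by the counits and the units. The same holds for commutative triples.*

*Proof.* Since $L$ is symmetric monoidal, the adjunction lifts to algebras and to pairs consisting of an algebra and a module [HA, §7.3.2]. Let
$$\phi_i\colon n_i\nu R\to\nu n_iR$$
be the algebra map adjoint to $Ln_i\nu R\simeq n_iL\nu R\to n_iR$. Restrict the $\nu n_iR$-module $\nu X_i$ along $\phi_i$. This defines $\nu\mathbf X$.

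The map of pairs $(n_i\nu R,\nu X_i)\to(\nu n_iR,\nu X_i)$ is adjoint to a map $(n_iL\nu R,L\nu X_i)\to(n_iR,X_i)$ given by counits. This defines $L\nu\mathbf X\to\mathbf X$, which is an equivalence because $\nu$ is fully faithful.

Now let $\mathbf Y=(S,Y_0,Y_1)$. The unit $n_iS\to\nu Ln_iS$ is the composite
$$n_iS\to n_i\nu LS\xrightarrow{\phi_i}\nu n_iLS,$$
since both maps are adjoint to the identity. Hence the unit of the pair $(n_iS,Y_i)$ factors through $(n_i\nu LS,\nu LY_i)$. This gives $\mathbf Y\to\nu L\mathbf Y$.

For commutative triples, replace pairs by maps of commutative algebras. ∎

The lemma applies to $\pi_0\colon\mathcal D\to\mathcal A$. So a triple $\mathbf M=(B,M_0,M_1)$ in $\mathcal A$ gives a triple $\iota\mathbf M$ in $\mathcal D$.

**Definition 2.2.** Put $\mathrm{HR}_s(\mathbf M)=H_s\mathrm{Bar}_\bullet(\mathbf M)$ and
$$\mathbb L\mathrm{HR}(\mathbf M)=T(\iota\mathbf M)=\mathbb LN_{H_0}^GM_0\ \Box^{\mathbb L}_{\mathbb LN_K^GB}\ \mathbb LN_{H_1}^GM_1 .$$
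Write $\mathbb L\mathrm{HR}_s=\pi_s\mathbb L\mathrm{HR}$. The map $c$ is induced by the levelwise truncation $\mathrm{Bar}_\bullet(\iota\mathbf M)\to\iota\,\mathrm{Bar}_\bullet(\mathbf M)$.

## 3. The spectral sequence

The following proposition is a case of the general theory in [Ba]. We include a short proof.

**Proposition 3.1.**

(a) *For $Y\in\mathcal S_H$ and $P\in\mathcal P_H$ there is a natural, strongly convergent spectral sequence*
$$E^2_{s,t}=\pi_s(qY)(\Sigma^tP)\ \Longrightarrow\ [\Sigma^{s+t}P,LY].$$
*A map $Y\otimes Y'\to Y''$ induces a pairing of spectral sequences, given on $E^2$ and on the abutment by applying $q$ and $L$.*

(b) *The right adjoint $\nu$ of $L$ is fully faithful, and $q\nu X$ is the discrete object $\pi_\star X$.*

*Proof.* (a) Send $P'\in\mathcal P_H$ to the Whitehead tower $\tau_{\ge *}\mathrm{map}(P,P')$ of the mapping spectrum. Extend by sifted colimits to a functor $Y\mapsto\mathrm{Fil}^*Y(P)$ with values in filtered spectra. Then
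$$\mathrm{Fil}^tY(P)\simeq\Sigma^t\big(Y(\Sigma^tP)\big),\qquad \mathrm{gr}^tY(P)\simeq\Sigma^t\big((qY)(\Sigma^tP)\big),$$
$$\operatorname*{colim}_{t\to-\infty}\mathrm{Fil}^tY(P)\simeq\mathrm{map}(P,LY).$$
In each formula both sides preserve sifted colimits in $Y$ and agree naturally on $\mathcal P_H$. The last formula uses compactness of $P$.

Take the associated spectral sequence, indexed by $E^2_{s,t}=\pi_{s+t}\mathrm{gr}^t$. The spectrum $\mathrm{Fil}^t$ is $t$-connective. So for each $n$ the sequence $\pi_n\mathrm{Fil}^t$ is zero for $t>n$ and has colimit $[\Sigma^nP,LY]$. This gives strong convergence.

The Whitehead tower is lax symmetric monoidal. By the extension principle we obtain natural pairings of filtered spectra
$$\mathrm{Fil}^*Y(P)\otimes\mathrm{Fil}^*Y'(P')\to\mathrm{Fil}^*(Y\otimes Y')(P\otimes P').$$
They have the stated effect on associated gradeds and on colimits, because they do for representable $Y$ and $Y'$.

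(b) The right adjoint is $\nu X=\tau_{\ge0}\mathrm{map}(-,X)$. Under the first formula above, the map $\mathrm{Fil}^tY(P)\to\mathrm{map}(P,LY)$ is induced by the unit $Y\to\nu LY$. This too can be checked on representables.

Take $Y=\nu X$ and compose with the counit. By the triangle identity, the resulting map $\mathrm{Fil}^t\nu X(P)\to\mathrm{map}(P,X)$ is a $t$-connective cover. Passing to the colimit shows that $L\nu X\to X$ is an equivalence, since the cells generate. Passing to $\mathrm{gr}^0$ shows that $q\nu X=\pi_\star X$. ∎

Since $\mathrm{Fil}^tY(\Sigma P)\simeq\Sigma^{-1}\mathrm{Fil}^{t+1}Y(P)$, we may absorb $t$ into the grading $\star$ and regard this as a spectral sequence in $\mathcal A_H$.

By (b), Lemma 2.1 applies to $L$. For a triple $\mathbf X=(R,X_0,X_1)$ in $\mathcal M$, put $\pi_\star\mathbf X=\pi_0q\nu\mathbf X$. Its underlying objects are $\pi_\star R$, $\pi_\star X_0$ and $\pi_\star X_1$.

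By construction, its structure maps are those of $\mathbf X$ composed with natural maps
$$\pi_\star X\Box\pi_\star X'\to\pi_\star(X\otimes X'),\qquad n_i\pi_\star X\to\pi_\star n_iX.$$
These are the canonical isomorphisms on $\mathcal P$. By naturality they are therefore the usual maps, which smash or norm representatives $P\to X$. So $\pi_\star\mathbf X$ carries the usual structure on homotopy.

**Theorem 3.2.** *For every triple $\mathbf X$ in $\mathcal M$ and every $F\in\mathcal M_G$, there is a natural, strongly convergent spectral sequence*
$$E^2_{s,\star}=\pi_s\big(\mathbb L\mathrm{HR}(\pi_\star\mathbf X)\,\Box^{\mathbb L}\,\pi_\star F\big)\ \Longrightarrow\ \pi_{s+\star}\big(T(\mathbf X)\otimes F\big).$$
*It is multiplicative if $\mathbf X$ is commutative and $F=E$.*

*Proof.* Apply Proposition 3.1(a) to $Y=T(\nu\mathbf X)\otimes\nu F$. By Lemma 2.1,
$$LY\simeq T(L\nu\mathbf X)\otimes L\nu F\simeq T(\mathbf X)\otimes F.$$
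By Proposition 3.1(b), the three objects underlying $q\nu\mathbf X$ are discrete. So the map $q\nu\mathbf X\to\iota\pi_0q\nu\mathbf X=\iota\pi_\star\mathbf X$ of Lemma 2.1 is an equivalence of triples. Hence
$$qY\simeq T(\iota\pi_\star\mathbf X)\,\Box^{\mathbb L}\,\pi_\star F.$$
If $\mathbf X$ is commutative and $F=E$, then $Y$ is a commutative algebra and these are equivalences of commutative algebras. ∎

**Proof of Theorem A.** The double coset formula of Angelini-Knoll, Gerhardt and Hill [AGH, Theorem 1.3] states that
$$\iota_G^*\mathrm{THR}(A)\simeq N_{H_0}^GA\wedge_{N_e^GA^e}N_{H_1}^Gc_\zeta A.$$
Its point-set hypothesis is met by cofibrant replacement. The module structures in this formula are the norms of the right $N_e^{H_0}A^e$-action on $A$ and the left $N_e^{H_1}A^e$-action on $c_\zeta A$. Therefore
$$E\wedge\iota_G^*\mathrm{THR}(A)\simeq T(\mathbf X),\qquad \mathbf X=E\wedge(A^e,A,c_\zeta A),$$
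and $\pi_\star\mathbf X=\mathbf M(A)$. If $A$ is commutative, both actions come from the norm multiplication of $A$. Then $\mathbf X$ is commutative and the formula is an equivalence of commutative rings. Apply Theorem 3.2 with $F=E$. ∎

Applied to $Y=\mathrm{Bar}_s(\nu\mathbf X)$, the edge maps $\pi_0qY\to\pi_\star LY$ form a simplicial map
$$\mathrm{Bar}_\bullet(\pi_\star\mathbf X)\to\pi_\star\mathrm{Bar}_\bullet(\mathbf X). \tag{3.1}$$
This is the Künneth map, and $k$ is its effect on homology.

## 4. Flat modules

As in [Le], an object $M\in\mathcal A_H$ is *flat* if $-\Box M$ is exact. We need the following form of Lazard's theorem.

**Lemma 4.1.** *An object $M\in\mathcal A_H$ is flat if and only if it is a filtered colimit of objects of $h\mathcal P_H$. If $M$ is flat, then $\mathbb LN_H^GM$ is discrete, and $\pi_j(Z\Box^{\mathbb L}M)=\pi_jZ\Box M$ for all $Z\in\mathcal D_H$. Flat modules are closed under sums, box products, restriction and norms.*

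*Proof.* A filtered colimit of representables is flat by (2.1).

Conversely, let $M$ be flat. It is the colimit of the representables indexed by its category of elements. That category has finite coproducts. To show that it is filtered, it suffices by additivity to prove the following. Given $f\colon P\to P'$ and $x\in M(P')$ with $f^*x=0$, there are $g\colon P'\to P''$ and $y\in M(P'')$ with $gf=0$ and $g^*y=x$.

Choose an exact sequence in $\mathcal A_H$
$$\bigoplus_jP_j^\vee\to P'^\vee\xrightarrow{f^\vee}P^\vee$$
with $P_j\in\mathcal P_H$. Its first map is dual to maps $g_j\colon P'\to P_j$ with $g_jf=0$. Apply $-\Box M$ and evaluate at $\mathbb 1$. By (2.1) we obtain an exact sequence
$$\bigoplus_jM(P_j)\to M(P')\to M(P).$$
So $x$ comes from a finite sum $P''$ of the $P_j$, as required.

The remaining statements hold for representables and pass to filtered colimits, which $\iota$ preserves. ∎

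**Corollary 4.2.** *For every $X\in\mathcal M_H$ there is a strongly convergent spectral sequence $\pi_s\mathbb LN_H^G(\pi_\star X)\Rightarrow\pi_{s+\star}N_H^GX$. If $\pi_\star X$ is flat, then $\pi_\star N_H^GX\cong N_H^G\pi_\star X$, and this module is flat.*

*Proof.* Apply Proposition 3.1 to $N_H^G\nu X$, and use Lemma 4.1. ∎

Call a triple in $\mathcal A$ *flat* if its three underlying objects are flat. For a flat triple $\mathbf M$, Lemma 4.1 gives
$$\mathrm{Bar}_\bullet(\iota\mathbf M)\simeq\iota\,\mathrm{Bar}_\bullet(\mathbf M). \tag{4.1}$$

**Proof of Theorem B.** The module $B$ is the restriction of $M_0$, so it is flat. If $m$ is odd, then $H_1$ is conjugate to $H_0$ in $G$, and $M_1$ is the corresponding conjugate of $M_0$. In either case of the theorem, $\mathbf M(A)$ is a flat triple.

By (4.1), $c$ is an isomorphism. Equation (4.1) also says that $qY_s$ is discrete for $Y_s=\mathrm{Bar}_s(\nu\mathbf X)$. The spectral sequence of $Y_s$ therefore collapses to its edge. So (3.1) and $k$ are isomorphisms.

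Finally, put $Z_s=\mathrm{map}(P,\mathrm{Bar}_s\mathbf X)$. The spectrum $\mathrm{Fil}^tY_s(P)$ is $t$-connective, and $\mathrm{gr}^tY_s(P)$ is concentrated in degree $t$. Hence $\mathrm{Fil}^tY_s(P)=\tau_{\ge t}Z_s$, and
$$\mathrm{Fil}^tT(\nu\mathbf X)(P)=|\tau_{\ge t}Z_\bullet|.$$
The skeletal filtration takes levelwise truncations to Beilinson truncations [KP, Lemma 5.11]. So this is the décalage of the skeletal filtration. Décalage turns the page of a spectral sequence [An], so with our indexing the two spectral sequences agree from $E^2$ on. ∎

Flatness is strictly weaker than freeness. Take $m=1$, $E=MU_{\mathbb R}$ and $A=K\mathbb R$. By the Real Snaith theorem [QZ], $K\mathbb R$ is a telescope of shifts of $\Sigma^\infty_+\mathbb{CP}^\infty$, which has free $E$-homology. So $M_0$ is flat. It is not free, since otherwise the nonzero rational group $H_*(KU;\mathbb Z)$ would be free over $\mathbb Z$.

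We now justify the description of $\mathbb L\mathrm{HR}$ in the introduction. A *flat resolution* of $\mathbf M$ is a simplicial flat triple $\mathbf F_\bullet$ with an augmentation to $\mathbf M$ that is a quasi-isomorphism on the three underlying objects.

**Proposition 4.3.** *Every triple $\mathbf M$ in $\mathcal A$ has a flat resolution $\mathbf F_\bullet$. For any such resolution,*
$$\mathbb L\mathrm{HR}_*(\mathbf M)\cong H_*\operatorname{Tot}\mathrm{Bar}_\bullet(\mathbf F_\bullet).$$

*Proof.* Send a triple to the family of sets of values of its three objects on cells. This functor has a left adjoint, whose values have the form
$$(S,\ V_0\Box n_0S,\ n_1S\Box V_1).$$
Here $S$ is the tensor algebra on a sum of cells, and $V_0,V_1$ are sums of cells. These triples are flat by Lemma 4.1. The associated cotriple resolution has an extra degeneracy on underlying sets, so it is a flat resolution.

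For any flat resolution, $\mathrm{Bar}_s(\iota\mathbf M)\simeq|\mathrm{Bar}_s(\iota\mathbf F_\bullet)|$, because $\Box^{\mathbb L}$ and $\mathbb LN$ preserve sifted colimits. Apply (4.1) and realize in $s$. ∎

## 5. Mod 2 homology

From now on $E=H\underline{\mathbb F}_2$. We first work with the group $D_2$, and put $\rho=1+\sigma$.

For $Z\in\mathcal A_{D_2}$, let $Z^{\mathrm{top}}$ denote its values on the cells $S^\alpha$. Let $Z^e$ denote its values on the free cells $D_{2+}\wedge S^j$. Write $S^\alpha Z$ for $S^\alpha\Box Z$, and $\mathrm{Tor}_j(Z,Z')$ for $\pi_j(Z\Box^{\mathbb L}Z')$.

We use two known facts.

* The ring $\Lambda=\pi_\star^{D_2}E[u^{-1}]$ is $\mathbb F_2[a,u^{\pm1}]$ [HK]. It is a graded principal ideal domain, with $\dim a=-1$ and $\dim u=0$.
* If $X$ is a finite $D_2$-spectrum, then $E\wedge X$ is a finite sum of $RO(D_2)$-suspensions of the modules $E$ and $E\wedge S(n\sigma)_+$ for $n\ge1$. This is May's theorem [Ma]; for the module statement see [DHM, Theorem 1.3]. The cofibres of powers of $u$ allowed there cannot occur, because $u$ acts injectively on $\pi_\star(E\wedge X)[a^{-1}]$.

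The usefulness of this principal ideal domain is pointed out by D. Wilson in [DHM, Introduction].

### 5.1. A computation of Tor

The module $U=\underline E_\star[u^{-1}]$ is flat, and $Z[u^{-1}]=Z\Box U$. Define $\Lambda$-modules
$$QZ=\operatorname{coker}\big(\mathrm{tr}\colon Z^e\to Z[u^{-1}]^{\mathrm{top}}\big),\qquad \kappa Z=\ker\big(\mathrm{res}\colon Z[u^{-1}]^{\mathrm{top}}\to Z^e\big),$$
where transfer and restriction are taken in every $RO(D_2)$-degree.

Let $\delta\colon S^0\to(D_{2+})^\vee$ be dual to the collapse map. It induces restriction at the top level and is split injective at the underlying level. So the kernel of $Z[u^{-1}]\Box\delta$ has top level $\kappa Z$ and underlying level zero. We denote this submodule by $\kappa Z$ as well.

**Proposition 5.1.** *Let $X$ be any $D_2$-spectrum, let $M=\underline E_\star X$, and let $Z\in\mathcal A_{D_2}$. Then $\mathrm{Tor}_j(M,Z)=0$ for $j\ge2$, and*
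$$\mathrm{Tor}_1(M,Z)^e=0,\qquad \mathrm{Tor}_1(M,Z)^{\mathrm{top}}\cong\mathrm{Tor}_1^\Lambda(QM,\kappa Z).$$

*Proof.* **Step 1: antipodal spheres.** Put $C_n=\underline E_\star(S(n\sigma)_+)$. The inclusion $\sigma\subset n\sigma$ gives a map of cofibre sequences
$$\begin{array}{ccccc}
S^{\sigma-1}&\to&S(\sigma)_+&\to&S^0\\
\downarrow{\scriptstyle a^{n-1}}&&\downarrow&&\Vert\\
S^{n\sigma-1}&\to&S(n\sigma)_+&\to&S^0 .
\end{array}$$
The left square is a pushout. Its top map is a suspension of $\delta$, since both are the map to the cofibre of $a$.

Smash with $E[u^{-1}]$. The class $u$ is already invertible on $E\wedge S(n\sigma)_+$, which is built from free cells. We obtain an exact sequence
$$0\to S^{\sigma-1}U\xrightarrow{(a^{n-1},\,\delta)}S^{n\sigma-1}U\oplus(D_{2+}\Box U)\to C_n\to0. \tag{5.1}$$
The first map is injective at the top level because $a$ is not a zero divisor in $\Lambda$. It is injective at the underlying level because $\delta$ is.

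Thus (5.1) is a flat resolution. It shows that $\mathrm{Tor}_j(C_n,Z)=0$ for $j\geq2$, and
$$\mathrm{Tor}_1(C_n,Z)=S^{\sigma-1}\ker\big(a^{n-1}\text{ on }\kappa Z\big). \tag{5.2}$$

**Step 2: a natural comparison.** For $V\in\mathcal A_{D_2}$, the external product gives a map
$$QV\otimes_\Lambda\kappa Z\to(V\Box\kappa Z)^{\mathrm{top}}.$$
It is well defined by Frobenius reciprocity. We have $Q(\mathbb 1)=\Lambda$, since transfers are killed by $a$. So the map is an isomorphism for $V=S^\alpha$. Both sides vanish on free cells and preserve colimits in $V$. Hence it is always an isomorphism.

Resolve $V$ by sums of cells and apply $Q$. The result is a complex of free $\Lambda$-modules augmented over $QV$. Comparing it with a free resolution of $QV$ gives the last map in the natural zigzag
$$\mathrm{Tor}_1(V,Z)^{\mathrm{top}}\to\mathrm{Tor}_1(V,Z[u^{-1}])^{\mathrm{top}}\leftarrow\mathrm{Tor}_1(V,\kappa Z)^{\mathrm{top}}\to\mathrm{Tor}_1^\Lambda(QV,\kappa Z).$$
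The last map is an isomorphism whenever the higher left derived functors of $Q$ vanish on $V$.

For $V=S^\alpha$, all four groups are zero. For $V=C_n$, the first two maps are isomorphisms by (5.2). So is the last: flat modules are $Q$-acyclic by Lemma 4.1, and $Q$ takes the resolution (5.1) to the injection $a^{n-1}\colon\Lambda\to\Lambda$.

**Step 3: general $X$.** By May's theorem, the zigzag consists of isomorphisms and the vanishing statements hold when $X$ is finite. Every $X$ is a filtered colimit of finite spectra, and all the functors involved preserve filtered colimits. ∎

**Corollary 5.2.** *Let $M=\underline E_\star X$, and put $\widehat M=M^{\mathrm{top}}[u^{-1}]$ and $\Theta=\mathrm{Tor}_1(M,M)$. Then*
$$M\text{ is flat}\iff\Theta=0\iff\ker a=\ker a^2\text{ on }\widehat M.$$
*If $H_j(X^e;\mathbb F_2)=0$ for $j<0$, then $\Theta$ vanishes on cells of dimension less than $-1$.*

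*Proof.* The cofibre sequence $D_{2+}\to S^0\to S^\sigma$ shows that $\operatorname{im}(\mathrm{tr})=\ker a$ and $\ker(\mathrm{res})=\operatorname{im}a$ in $\widehat M$. So $QM=\widehat M/\ker a$, and $\kappa M=a\widehat M$ is a shift of $QM$. The third condition says that $QM$ is torsion-free.

If $QM$ is torsion-free, it is flat over $\Lambda$. Then $M$ is flat by Proposition 5.1, and hence $\Theta=0$.

Otherwise, $QM$ and $\kappa M$ each contain a shift of $\Lambda/a$. The functor $\mathrm{Tor}_1^\Lambda$ preserves injections in each variable, and $\mathrm{Tor}_1^\Lambda(\Lambda/a,\Lambda/a)\ne0$. So $\Theta\ne0$. This proves the equivalences.

For the last claim, let $x\in\widehat M$ be a nonzero homogeneous $a$-power torsion element. Some nonzero $a^jx$ is killed by $a$ and so is a transfer. Hence $\dim x\ge0$. The torsion submodules of $QM$ and $\kappa M$ therefore lie in dimensions $\geq0$.

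The group $\mathrm{Tor}_1^\Lambda(QM,\kappa M)$ depends only on these submodules. The torsion of $QM$ is a filtered union of finite sums of cyclic modules $\Lambda x\cong\Lambda/a^j$. For such a summand, $a^{j-1}x\neq0$, so $\dim x-j\ge-1$. Finally, $\mathrm{Tor}_1^\Lambda(\Lambda x,\kappa M)$ is the kernel of $a^j$ on $\kappa M$, shifted in dimension by $\dim x-j$. ∎

### 5.2. Proof of Theorem C

Let $G=D_{2m}$ and write $M=M_0$, so that $M_1=c_\zeta M$. Corollary 5.2 gives (1)⇔(2). Theorem B gives (1)⇒(3) and (1)⇒(4). For the converses we restrict the bar construction to $H_0$.

Put $J=N_e^{H_0}B$. If the vector space $B$ has an ordered basis with degrees $d_j$, the distributive law for norms gives
$$J=\bigoplus_jS^{d_j\rho}\ \oplus\ \bigoplus_{j<l}D_{2+}\wedge S^{d_j+d_l}. \tag{5.3}$$

The set $G/H_0\sqcup G/H_1$ is the vertex set of a $2m$-gon. The group $H_0$ acts on it with two fixed points and $m-1$ free orbits. It acts on $G/e$ with $m$ free orbits. The double coset formula in $\mathcal D$ therefore gives
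$$\operatorname{res}\mathrm{Bar}_s(\iota\mathbf M(A))\simeq(M\Box^{\mathbb L}M)\,\Box\,J^{\Box(m-1)}\,\Box\,(J^{\Box m})^{\Box s}. \tag{5.4}$$
The degeneracies insert the unit of $J^{\Box m}$.

By Proposition 5.1, the object (5.4) has only two homotopy objects. Its $\pi_0$ is the restriction of (1.1). Its $\pi_1$ is
$$\Theta_s:=\Theta\,\Box\,J^{\Box(m-1+ms)},\qquad\text{where }\Theta=\mathrm{Tor}_1(M,M).$$
Realizing the levelwise Postnikov sequence gives a long exact sequence
$$\cdots\to H_{s-1}(\Theta_\bullet)\to\operatorname{res}\mathbb L\mathrm{HR}_s\xrightarrow{\ c\ }\operatorname{res}\mathrm{HR}_s\to H_{s-2}(\Theta_\bullet)\to\cdots.$$
Likewise, the restricted spectral sequence of Proposition 3.1 for $\mathrm{Bar}_s(\nu\mathbf X)$ has just two columns. It gives a short exact sequence of simplicial objects
$$0\to\operatorname{res}\mathrm{Bar}_\bullet(\mathbf M(A))\to\operatorname{res}\pi_\star\mathrm{Bar}_\bullet(\mathbf X)\to S^1\Theta_\bullet\to0,$$
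whose first map is (3.1). So either (3) or (4) forces $H_*(\Theta_\bullet)=0$.

Suppose now that $A$ is connected and $M$ is not flat. By Corollary 5.2 there is a cell $P$ of least dimension with $\Theta(P)\ne0$. For every cell $P'$ of positive dimension, (2.1) gives
$$(\Theta\Box P')(P)=\Theta(P\otimes P'^\vee)=0.$$
By (5.3) and connectedness, the unit $\mathbb 1\to J$ splits, and its complement is a sum of cells of positive dimension. Therefore $\Theta_s(P)=\Theta(P)$ for all $s$, and all degeneracies of $\Theta_\bullet(P)$ are isomorphisms. This simplicial group is constant, so
$$H_0(\Theta_\bullet)(P)=\Theta(P)\ne0.$$
Both (3) and (4) fail. ∎

### 5.3. Two consequences

Recall that a $D_2$-spectrum $A$ is *split* if there is a map $X\to A$ that is an underlying equivalence, with $X$ inflated from the trivial group.

**Corollary 5.3.** *Let $E=H\underline{\mathbb F}_2$.*

(a) *If $A$ is split as a $D_2$-spectrum, then $E^2=\mathrm{HR}_*(\mathbf M(A))$ for every $m$.*

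(b) *If $m$ is odd, then for every $A$ the $E^2$-term involves only underived norms:*
$$E^2_s=\mathrm{Tor}_s^{N_e^GB}\big(N_{H_0}^GM_0,\ N_{H_1}^GM_1\big).$$

*Proof.* (a) The module $E\wedge X$ is a sum of integer shifts of $E$, since $E$ is an algebra over the inflation of $H\mathbb F_2$. So the $u$-inverted homology of $X$ has no $a$-torsion.

For any $D_2$-spectrum $W$, the $a$-power torsion in its $u$-inverted homology is the image of the $u$-inverted homology of $S(\infty\sigma)_+\wedge W$. Since $S(\infty\sigma)_+\wedge X\simeq S(\infty\sigma)_+\wedge A$, the torsion for $X$ surjects onto the torsion for $A$. So condition (2) of Theorem C holds.

(b) For odd $m$, the double coset formula gives $\operatorname{res}\mathbb LN_{H_i}^GM_i\simeq M\Box J^{\Box(m-1)/2}$, which is discrete. The composite $E\to E\wedge(G/H_0)_+\to E$ of the transfer and the projection is $m=1\in\mathbb F_2$. So every $G$-cell $P$ is a retract of $\operatorname{ind}\operatorname{res}P$. By (2.1), $\mathbb LN_{H_i}^GM_i$ is discrete.

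The algebra $\mathbb LN_e^GB$ is a sum of cells, so it is discrete too. Definition 2.2 is then a derived tensor product of ordinary modules over an ordinary algebra, and its homotopy is Tor. ∎

For $m=1$, the spectral sequence in (b) is of the kind already provided by [LM] and [Hi].

## 6. Proof of Theorem D

Let $X=\Sigma^4S(5\sigma)_+$. Then $A=\mathbb S\vee X$ is the suspension spectrum of a commutative pointed $D_2$-monoid in which the product on $X$ is zero. Put $C=\underline E_\star X$, so that $M=\mathbb 1\oplus C$. The algebra $B$ has a basis in degrees $0,4,8$.

**Three modules.** We determine the dimensions in which $C$, $C\Box C$ and $\underline E_\star(X\wedge X)$ can be nonzero at the top level.

(i) Invert $u$ in the homology of the cofibre sequence $S(5\sigma)_+\to S^0\to S^{5\sigma}$. This shows that $C^{\mathrm{top}}\cong\Lambda/a^5$, on a generator of dimension $8$. It lies in dimensions $4,\dots,8$.

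(ii) The top level of a box product is spanned by products of top-level elements and by transfers. This holds for cells, and hence in general by right exactness. For $C\Box C$, the products factor through $C^{\mathrm{top}}\otimes_\Lambda C^{\mathrm{top}}$, which lies in dimensions $12,\dots,16$. The transfers come from $C^e\otimes C^e$, in dimensions $8,12,16$. So $(C\Box C)^{\mathrm{top}}$ lies in dimensions $8$ and $12,\dots,16$.

(iii) The action on $S(5\sigma)\times S(5\sigma)$ is free, and $u$ acts invertibly on its homology. So
$$E^{D_2}_\beta(X\wedge X)=H_{\dim\beta-8}\big((S^4\times S^4)/D_2;\mathbb F_2\big).$$
This is zero for $\dim\beta<8$. Since $S^4\times S^4$ is 3-connected, for $\dim\beta=11$ it is $H_3(\mathbb{RP}^\infty;\mathbb F_2)=\mathbb F_2$.

**The two complexes.** Restrict to $H_0$ as in (5.4). The normalized $s$-th terms of the complex (1.1) and of the skeletal $E^1$-page are
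$$(M\Box M)\Box V_s\qquad\text{and}\qquad\underline E_\star(A\wedge A)\Box V_s,$$
where $V_s=J^{\Box(m-1)}\Box(J^{\Box m}/\mathbb 1)^{\Box s}$.

By (5.3), $V_s$ is a sum of cells $S^{d\rho}$ and $D_{2+}\wedge S^d$ with $4\mid d$ and $d\ge4s$. The cell $S^0$ occurs exactly once, in $V_0$.

Evaluate both terms in degree $4\rho+i$, where either $s+i=3$, or $s+i=4$ and $s\ge1$. In all these cases $i\le3$.

A free cell $D_{2+}\wedge S^d$ contributes $(B\otimes B)_{8+i-d}$ to each term. If this is nonzero, then $4\mid i$ and $8+i\ge4s$. The first condition gives $i\le0$, hence $s\ge3$, which contradicts the second. So free cells contribute nothing.

A cell $S^{d\rho}$ contributes the top levels of
$$\mathbb 1\oplus C\oplus C\oplus(C\Box C)\qquad\text{and}\qquad\mathbb 1\oplus C\oplus C\oplus\underline E_\star(X\wedge X)$$
in degree $\beta=(4-d)\rho+i$. The summand $\mathbb 1$ gives $\pi_i^{D_2}(E\wedge S^{(d-4)\rho})$, which vanishes in every case:

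* If $d=0$, then $s=0$ and $i=3$, and the group is $\widetilde H^{-3}_{D_2}(S^{4\rho};\underline{\mathbb F}_2)=0$.
* If $d=4$, then $s\le1$ and $i\in\{2,3\}$, and $\pi_i^{D_2}E=0$.
* If $d\ge8$, then $E\wedge S^{(d-4)\rho}$ is 4-connective, while $i\le3$.

For the other summands, note that $\dim\beta=11$ if $d=0$, and $\dim\beta\le3$ otherwise. By (i) and (ii), $C$ and $C\Box C$ contribute nothing. By (iii), $\underline E_\star(X\wedge X)$ contributes exactly one copy of $\mathbb F_2$, at $(s,i)=(0,3)$.

**Conclusion.** The normalized form of (1.1) vanishes at $D_2$ in total degree $4\rho+3=7+4\sigma$. So $\mathrm{HR}_*$ vanishes there.

In the same total degree, the skeletal $E^1$-page is a single $\mathbb F_2$ in filtration $0$, which consists of permanent cycles. In total degree $4\rho+4$ the page vanishes in all positive filtrations, so no differential hits this group. Hence $E^{D_2}_{7+4\sigma}\mathrm{THR}(A)\cong\mathbb F_2$. ∎

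In the spectral sequence of Theorem A, this class is therefore detected by an element of the kernel of $c$.
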